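\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\wG}{\widehat{\mathsf{G}}}
\newcommand{\wB}{\widehat{\mathsf{B}}}
\newcommand{\wT}{\widehat{\mathsf{T}}}
\newcommand{\wL}{\widehat{\mathsf{L}}}
\newcommand{\wZ}{\widehat{\mathsf{Z}}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\htt}{\widehat{\mathfrak{t}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ad}{\operatorname{Ad}}
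\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Cohomological $A$-parameters]{A short proof of the structure theorem
for cohomological $A$-parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nair and Prasad classified the $A$-parameters of a connected real reductive
group whose infinitesimal character is that of a finite-dimensional algebraic
representation. We give a short proof of their theorem, for every group and
every coefficient system, using only root space decompositions and
representations of $\mathfrak{sl}_2$. The nilpotent element of such a
parameter has eigenvalue $1$ under the infinitesimal character, so it is a
combination of simple root vectors, and the theorem can be read off from the
coefficients. We also treat functoriality for morphisms of $L$-groups which
preserve regular unipotent elements.
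\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\sG$ is a connected reductive group defined over $\R$. Its dual
group $\wG$ comes with a Borel subgroup $\wB$, a maximal torus $\wT$ and a
pinning, and has center $\wZ$. We write $W_\C=\C^\times$,
$W_\R=W_\C\cdot\langle j\rangle$, $\Gamma=W_\R/W_\C$ and
${}^L\sG=\wG\rtimes\Gamma$. For a dominant $\lambda\in X_\star(\wT)$, let
$F_\lambda$ be the irreducible algebraic representation of $\sG(\C)$ of highest
weight $\lambda$. We study the following objects.

\begin{defn}
An $A$-parameter $W_\R\times\SL_2(\C)\to{}^L\sG$ is {\it cohomological} if it
has the same infinitesimal character as some $F_\lambda$.
\end{defn}

Adams and Johnson \cite{AJ} used such parameters to arrange the cohomological
unitary representations of Vogan and Zuckerman \cite{VZ} into packets. Their
structure is discussed by Arthur \cite[\S5]{Ar}, Ta\"ibi \cite[\S4.2.2]{Ta}
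and Arancibia, Moeglin and Renard \cite[\S8]{AMR}, under restrictions on $\sG$
such as the existence of discrete series. The classification for arbitrary
$\sG$ is due to Nair and Prasad, and is the central result of their paper
\cite[Theorem 5]{NP}. Our aim is to give a simpler proof of it.

For a standard Levi subgroup $\wL\subset\wG$, let $\check\rho_{\wL}$ be half
the sum of its positive coroots. Let $\omega_{\wL}$ be the image of
$s=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ under the
principal $\SL_2(\C)$ of $\wL$ written down in \S\ref{prelim}; for $\wL=\wG$
this is the principal $\SL_2(\C)$ defined by the pinning. Put
$\varpi=\omega_{\wG}\cdot j$, and call $\wL$ {\it self-associate} if $\varpi$
normalizes it.

\begin{thm}[Nair--Prasad]\label{structure}
Let $\lambda\in X_\star(\wT)$ be dominant.
\begin{enumerate}
\item There is a bijection $\wL\mapsto\Lambda_{\wL}$ from the standard Levi
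subgroups of $\wG$ whose simple roots are orthogonal to $\lambda$, to the
conjugacy classes of $A$-parameters $W_\C\times\SL_2(\C)\to\wG$ with the
infinitesimal character of $F_\lambda$. On $W_\C$, the parameter
$\Lambda_{\wL}$ takes values in $Z(\wL)$ and is
\[ z\mapsto (z/\bar z)^{\lambda+\check\rho_{\wG}-\check\rho_{\wL}}. \]
On $\SL_2(\C)$, it is a principal $\SL_2(\C)$ of $\wL$, and sends
$\diag(z,z^{-1})$ to $z^{2\check\rho_{\wL}}$.

\item The parameter $\Lambda_{\wL}$ extends to an $A$-parameter
$W_\R\times\SL_2(\C)\to{}^L\sG$ if and only if $\wL$ is self-associate and
$\varpi(\lambda)=-\lambda$. In that case one extension sends $j$ to
$\omega_{\wL}\omega_{\wG}\cdot j$.

\item When extensions exist, $H^1(\Gamma,\wZ)$ acts transitively by twisting
on their conjugacy classes. Its quotient which acts simply transitively is a
finite elementary abelian $2$-group, namely
$Q=H^1(\langle\varpi\rangle,Z(\wL))$. In particular, for simply connected
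$\sG$ the extension is unique up to conjugacy.
\end{enumerate}
\end{thm}

The proof rests on two observations. First, the nilpotent element $e$ of a
parameter and its infinitesimal character $\nu=\lambda+\check\rho_{\wG}$ satisfy
$[\nu,e]=e$. The only roots taking the value $1$ on $\nu$ are the simple roots
orthogonal to $\lambda$, and the centralizer of $\nu$ is $\wT$. So classifying
parameters over $W_\C$ amounts to classifying vectors up to rescaling their
coordinates. This produces explicit representatives, and also all the elements
conjugating one representative to another. Second, the representatives can be
chosen, for all $\lambda$ and $\wL$ at once, so that $\varpi$ permutes them. An
extension to $W_\R$ is then given by an element conjugating one representative
to another, and these elements are already known.

The proof in \cite{NP} also treats $W_\C$ first, but by other means. It
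recognizes the $\SL_2(\C)$ as principal through a criterion from the
Dynkin--Kostant theory (Lemma 7 there), and uses the conjugacy and the
centralizers of principal $\SL_2$'s. It then has separate arguments for the
existence of an $\SL_2(\C)$ stable under an involution (Lemma 8), for the
necessity of self-associateness (Proposition 10), and for uniqueness, which
goes through nonabelian inflation--restriction and the connectedness of centers
of Levi subgroups of adjoint groups (Lemmas 10 and 11, Propositions 8 and 9).
None of these results is assumed here.

Several ideas do come from earlier work. Replacing $j$ by its product with $s$
is a device of \cite{NP}. Lemma \ref{sqrt} below is the cohomological statement
behind their Proposition 9, with a direct proof. They also note, in their
Proposition 6, that roots with value $1$ on $\nu$ are simple, but use this only
after the $\SL_2(\C)$ is known to be principal. Studying a parameter through an
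eigenspace of its infinitesimal character is familiar for $p$-adic groups
\cite{Vo}; see \cite[\S2]{CR} for a case where that eigenspace is a sum of
simple root spaces. Normalizing a principal triple by square roots is
classical, cf.\ \cite{Ko,Hi}.

Nair and Prasad apply their theorem to functoriality \cite[Theorem 1]{NP}. We
include a direct proof of that application in the following form.

\begin{thm}\label{funct}
Let $\phi:{}^L\sG_1\to{}^L\sG_2$ be a morphism of $L$-groups under which some
regular unipotent element of $\wG_1$ stays regular in $\wG_2$, and let $\sigma$
be an $A$-parameter for $\sG_1$. If $\sigma$ is cohomological, so is
$\phi\circ\sigma$. The converse holds if $\phi$ is injective. If $\phi$ has
abelian kernel and $\phi\circ\sigma$ is cohomological, then $\sigma$ has the
infinitesimal character of a finite-dimensional representation of the Lie
algebra of $\sG_1(\C)$.
\end{thm}

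In \cite{NP} the converse is stated for abelian kernels. Example \ref{D3} shows
that the representation of the Lie algebra need not then be algebraic. This does
not affect Theorem \ref{structure}.

The paper is organized as follows. Section \ref{prelim} fixes notation and
constructs the principal $\SL_2$'s. Section \ref{complex} classifies parameters
over $W_\C$, and section \ref{unique} contains the lemma needed for uniqueness.
Theorem \ref{structure} is proved in section \ref{parameters}, and Theorem
\ref{funct} in section \ref{functoriality}.

\section{Notation and Preliminaries}\label{prelim}

In $W_\R$ we have $j^2=-1$ and $jzj^{-1}=\bar z$. The image of $j$ in $\Gamma$
is also written $j$. An $A$-parameter is a continuous homomorphism
$W_\R\times\SL_2(\C)\to{}^L\sG$ over $\Gamma$ which is bounded on $W_\R$ and
algebraic on $\SL_2(\C)$; likewise for $W_\C\times\SL_2(\C)\to\wG$. Conjugacy
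means conjugacy by $\wG$. As in \cite{NP}, no relevance condition is imposed.
Using the Weil form of the $L$-group would give the same parameters.

Let $\hg$ and $\htt=X_\star(\wT)\otimes\C$ be the Lie algebras of $\wG$ and
$\wT$. An $A$-parameter $\Lambda$ determines elements $e,h,f,\mu,\mu'\in\hg$.
Here $(e,h,f)$ is the image of the standard basis of $\mathfrak{sl}_2$, and
$\Lambda(\exp w)=\exp(w\mu+\bar w\mu')$ on $W_\C$. After a conjugation,
$\Lambda$ maps $W_\C$ and the diagonal torus into $\wT$. Then
$h\in X_\star(\wT)$, and $\mu,\mu'\in\htt$ with $\mu-\mu'\in X_\star(\wT)$. The
{\it infinitesimal character} of $\Lambda$ is the Weyl group orbit of
\[ \nu(\Lambda)=\mu+h/2. \]
That of $F_\lambda$ is the orbit of $\lambda+\rho$, where
$\rho=\check\rho_{\wG}$. If $2\mu\in X_\star(\wT)$, then $(z/\bar z)^\mu$ means
$(z/|z|)^{2\mu}$.

Let $\Delta$ be the set of simple roots of $\wG$ and
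$\{X_\alpha\}_{\alpha\in\Delta}$ the pinning. For $S\subset\Delta$, let $\wL_S$
be the corresponding standard Levi subgroup, and put
\[ h_S=2\check\rho_{\wL_S},\qquad
Z_S=Z(\wL_S)=\{t\in\wT:\alpha(t)=1\text{ for all }\alpha\in S\}. \]
We use three elementary facts.
\begin{itemize}
\item[(F1)] The element $h_S$ is a combination of the $\alpha^\vee$,
$\alpha\in S$, with positive coefficients. Since Cartan matrices are invertible,
it is the only element of their span on which every $\alpha\in S$ takes the
value $2$.
\item[(F2)] The values $\alpha(t)\in\C^\times$, $\alpha\in\Delta$, of an element
$t\in\wT$ can be prescribed arbitrarily, since the simple roots are linearly
independent.
\item[(F3)] If $\nu,\nu'\in X_\star(\wT)\otimes\R$ are strictly dominant and
$\Ad(g)\nu'=\nu$ with $g\in\wG$, then $g\in\wT$ and $\nu'=\nu$. Indeed, both
have centralizer $\htt$, so $g$ normalizes $\wT$, and it preserves the dominant
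chamber.
\end{itemize}

Choose $Y_\alpha$ in the root space of $-\alpha$ so that the elements
$H_\alpha=[X_\alpha,Y_\alpha]$ add up to $h_\Delta$. By (F1), $H_\alpha$ is a
positive multiple of $\alpha^\vee$. For each $S$, define {\it positive} numbers
$c_{S,\alpha}$ and elements $e_S,f_S$ by
\[ h_S=\sum_{\alpha\in S}c_{S,\alpha}^2H_\alpha,\qquad
e_S=\sum_{\alpha\in S}c_{S,\alpha}X_\alpha,\qquad
f_S=\sum_{\alpha\in S}c_{S,\alpha}Y_\alpha. \]
As $[X_\alpha,Y_\beta]=0$ for $\alpha\ne\beta$, the triple $(e_S,h_S,f_S)$
satisfies the relations of $\mathfrak{sl}_2$. It defines a homomorphism
$\iota_S:\SL_2(\C)\to\wL_S$, and we set $\omega_{\wL_S}=\iota_S(s)$. On the Lie
algebra of $\wL_S$, the eigenvalues of $\ad h_S$ are even and its kernel is
$\htt$. So the centralizer of $e_S$ there has dimension $\dim\htt$; that is,
$\iota_S$ is principal.

For $S=\Delta$ all the $c_{S,\alpha}$ are $1$, so $\iota_\Delta$ commutes with
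$j$. Hence $\varpi=\iota_\Delta(s)j$ satisfies
\begin{equation}\label{varpi}
\varpi^2=(-1)^{2\rho},\qquad
\Ad(\varpi)(e_\Delta,h_\Delta,f_\Delta)=(-f_\Delta,-h_\Delta,-e_\Delta).
\end{equation}
Since $h_\Delta$ is strictly dominant, $\varpi$ normalizes $\wT$ and exchanges
positive and negative roots. Thus $-\varpi$ is an involution of the based root
datum, which we write $\alpha\mapsto\alpha^*$ on $\Delta$ and $\xi\mapsto\xi^*$
on $\htt$. It preserves dominance, and $h_S^*=h_{S^*}$. The two conditions in
Theorem \ref{structure}(2) read $S^*=S$ and $\lambda^*=\lambda$.

\begin{lemma}\label{flip}
For every $S\subset\Delta$ and $g\in\SL_2(\C)$, we have
$\varpi\,\iota_S(g)\,\varpi^{-1}=\iota_{S^*}(sgs^{-1})$.
\end{lemma}

\begin{proof}
Comparing root components in \eqref{varpi} gives
$\Ad(\varpi)X_\alpha=-Y_{\alpha^*}$ and $\Ad(\varpi)Y_\alpha=-X_{\alpha^*}$,
whence $H_\alpha^*=H_{\alpha^*}$. From $h_S^*=h_{S^*}$ and positivity we get
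$c_{S^*,\alpha^*}=c_{S,\alpha}$. So $\Ad(\varpi)$ sends $e_S$ to $-f_{S^*}$ and
$f_S$ to $-e_{S^*}$, which is the assertion on Lie algebras.
\end{proof}

\section{Parameters over $W_\C$}\label{complex}

For a dominant $\lambda\in X_\star(\wT)$, let $\Delta_\lambda$ be the set of
simple roots orthogonal to $\lambda$. If $S\subset\Delta_\lambda$, every
$\alpha\in S$ vanishes on $\lambda+\rho-h_S/2$. Therefore
\[ \Lambda_{\lambda,S}(z,g)=(z/\bar z)^{\lambda+\rho-h_S/2}\,\iota_S(g) \]
is an $A$-parameter $W_\C\times\SL_2(\C)\to\wG$. It maps $W_\C$ into $Z_S$, and
$\nu(\Lambda_{\lambda,S})=\lambda+\rho$.

\begin{prop}\label{normal}
\begin{enumerate}
\item[(a)] Every $A$-parameter $\Lambda:W_\C\times\SL_2(\C)\to\wG$ with the
infinitesimal character of $F_\lambda$ is conjugate to $\Lambda_{\lambda,S}$ for
some $S\subset\Delta_\lambda$.
\item[(b)] For $a\in\wG$, we have
$a\Lambda_{\lambda',S'}a^{-1}=\Lambda_{\lambda,S}$ if and only if
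$\lambda'=\lambda$, $S'=S$ and $a\in Z_S$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Conjugate $\Lambda$ so that $h,\mu,\mu'\in\htt$ and
$\nu=\mu+h/2$ equals $\lambda+\rho$. Then $\mu$ and $\mu'$ lie in
$X_\star(\wT)\otimes\R$, and boundedness on the positive reals forces
$\mu+\mu'=0$. So $\Lambda(z)=(z/\bar z)^{\lambda+\rho-h/2}$ on $W_\C$.

Since $\mu$ commutes with $e$ and $f$, we have $[\nu,e]=e$ and $[\nu,f]=-f$. For
a positive root $\beta$, the number $\langle\beta,\nu\rangle$ is
$\langle\beta,\lambda\rangle$ plus the height of $\beta$, so it is positive, and
is $1$ only for $\beta\in\Delta_\lambda$. Hence
\[ e=\sum_{\alpha\in S}x_\alpha X_\alpha,\qquad
f=\sum_{\alpha\in S}y_\alpha Y_\alpha,\qquad
h=[e,f]=\sum_{\alpha\in S}x_\alpha y_\alpha H_\alpha, \]
where $S\subset\Delta_\lambda$ and $(x_\alpha,y_\alpha)\ne(0,0)$ for each
$\alpha\in S$. The relations $[h,e]=2e$ and $[h,f]=-2f$ give
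$\langle\alpha,h\rangle=2$ for all $\alpha\in S$. By (F1), $h=h_S$, that is,
$x_\alpha y_\alpha=c_{S,\alpha}^2$. By (F2), there is $t\in\wT$ with
$\alpha(t)=c_{S,\alpha}/x_\alpha$ for $\alpha\in S$. It takes $(e,h,f)$ to
$(e_S,h_S,f_S)$, so $t\Lambda t^{-1}=\Lambda_{\lambda,S}$.

(b) If the equality holds, then $\Ad(a)(\lambda'+\rho)=\lambda+\rho$, so
$\lambda'=\lambda$ and $a\in\wT$ by (F3). Now $\Ad(a)e_{S'}=e_S$ says that
$S'=S$ and that $\alpha(a)=1$ for $\alpha\in S$. Conversely, $Z_S$ centralizes
the image of $\Lambda_{\lambda,S}$, which lies in $\wL_S$.
\end{proof}

\section{Uniqueness}\label{unique}

Suppose $S^*=S$. Conjugation by $\varpi$, written $a\mapsto\varpi(a)$, is then
an involution of $Z_S$. For this action of the group of order $2$,
\[ H^1(\langle\varpi\rangle,Z_S)=
\{a\in Z_S:a\,\varpi(a)=1\}\big/\{u\,\varpi(u)^{-1}:u\in Z_S\}. \]
The cocycles form a diagonalizable group, and the square
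$a^2=a\,\varpi(a)^{-1}$ of a cocycle is a coboundary. So this is a finite
elementary abelian $2$-group. On the subgroup $\wZ\subset Z_S$, the element
$\varpi$ acts as $j$ does.

\begin{lemma}\label{sqrt}
The map $H^1(\Gamma,\wZ)\to H^1(\langle\varpi\rangle,Z_S)$ is surjective.
\end{lemma}

\begin{proof}
We have $\alpha(\varpi(t))=\alpha^*(t)^{-1}$ for $t\in\wT$, so a cocycle $a$
satisfies $\alpha(a)=\alpha^*(a)$. By (F2), choose $u\in\wT$ such that, for each
$\alpha\in\Delta$, the values $\alpha(u)$ and $\alpha^*(u)$ are the same square
root of $\alpha(a)$, this root being $1$ when $\alpha\in S$. Then $u\in Z_S$,
and $\alpha(u\,\varpi(u)^{-1})=\alpha(a)$ for all $\alpha\in\Delta$. So $a$
differs from a coboundary by a cocycle in $\wZ$.
\end{proof}

\section{Cohomological $A$-parameters}\label{parameters}

\begin{proof}[Proof of Theorem \ref{structure}]
Part (1) is Proposition \ref{normal}, with
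$\Lambda_{\wL}=\Lambda_{\lambda,S}$ for $\wL=\wL_S$.

Write $\Lambda=\Lambda_{\lambda,S}$. The open subgroup
$N=W_\C\times\SL_2(\C)$ has index $2$ in $W_\R\times\SL_2(\C)$. The element
$k=(j,s^{-1})$ lies outside it, and satisfies $k^2=(-1,-1)$ and
$k(z,g)k^{-1}=(\bar z,sgs^{-1})$. An extension of $\Lambda$ to an $A$-parameter
is therefore the same as a choice of an image $a\varpi$ for $k$, with
$a\in\wG$, such that
\[ \text{(i)}\quad (a\varpi)\Lambda(n)(a\varpi)^{-1}=\Lambda(knk^{-1})
\ \text{ for all }n\in N,
\qquad\text{(ii)}\quad (a\varpi)^2=\Lambda(-1,-1). \]

The element $\varpi$ sends $\lambda+\rho-h_S/2$ to
$-(\lambda^*+\rho-h_{S^*}/2)$. Together with Lemma \ref{flip}, this gives
\[ \varpi\,\Lambda_{\lambda,S}(n)\,\varpi^{-1}
=\Lambda_{\lambda^*,S^*}(knk^{-1}). \]
So (i) says that $a\Lambda_{\lambda^*,S^*}a^{-1}=\Lambda_{\lambda,S}$. By
Proposition \ref{normal}(b), it holds if and only if
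\[ \lambda^*=\lambda,\qquad S^*=S,\qquad a\in Z_S. \]
Next, by \eqref{varpi},
\[ \Lambda(-1,-1)=(-1)^{2\lambda+2\rho-h_S}(-1)^{h_S}=(-1)^{2\rho}=\varpi^2, \]
so (ii) says that $a\,\varpi(a)=1$.

Thus extensions exist exactly when $\lambda^*=\lambda$ and $S^*=S$, and they
then correspond to the cocycles $a\in Z_S$. As $(j,1)=(1,s)k$, the extension
$\widetilde\Lambda_a$ attached to $a$ has
\[ \widetilde\Lambda_a(j)=a\,\omega_{\wL}\,\omega_{\wG}\cdot j. \]
Taking $a=1$ proves (2).

An element $u\in\wG$ conjugating one extension to another centralizes $\Lambda$,
so $u\in Z_S$ by Proposition \ref{normal}(b). Conjugation by $u\in Z_S$
multiplies $a$ by $u\,\varpi(u)^{-1}$. Hence the conjugacy classes of extensions
are the elements of $H^1(\langle\varpi\rangle,Z_S)$. Twisting by a cocycle in
$\wZ$ multiplies $a$ by that cocycle, so Lemma \ref{sqrt} gives the transitivity
and identifies $Q$. If $\sG$ is simply connected, then $\wZ=1$, and so $Q=1$.
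This proves (3).
\end{proof}

\begin{remark}
For $\alpha\in\Delta\setminus S$ we have $\langle\alpha,h_S\rangle\le0$, so
$\alpha$ is positive on $\lambda+\rho-h_S/2$. Thus $\wL$ is the centralizer of
$\Lambda_{\wL}(W_\C)$, and the bijection in (1) is the one of \cite{NP}. There,
$\omega_{\wL}$ is allowed to be $\iota(s)$ for any principal
$\iota:\SL_2(\C)\to\wL$ with $h=h_S$ and
$\varpi\iota(g)\varpi^{-1}=\iota(sgs^{-1})$. These two properties are all that
was used to verify (i) and (ii) for $a=1$, so (2) holds for every such choice.
\end{remark}

\begin{remark}\label{Q}
The group $Q$ can be made explicit. Let $\xi_\alpha$, $\alpha\in\Delta$, be the
basis dual to $\Delta$ in the span of the coroots. Then $Q$ is the quotient of
$H^1(\Gamma,\wZ)$ by the classes of the elements
\[ \exp(2\pi i\,\xi_\alpha),\qquad \alpha\in\Delta\setminus S,\quad
\alpha^*=\alpha. \]
Indeed, for $u\in Z_S$ the coboundary $u\,\varpi(u)^{-1}$ is central if and only
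if $\alpha(u)\alpha^*(u)=1$ for all $\alpha$. Such $u$ form the group generated
by $\wZ$, the elements $\exp(x(\xi_\alpha-\xi_{\alpha^*}))$ with $x\in\C$ and
$\alpha\notin S$, and the elements $\exp(\pi i\,\xi_\alpha)$ with
$\alpha=\alpha^*\notin S$. The coboundary of $\exp\xi$ is $\exp(\xi+\xi^*)$, so
only the last of these contribute to $H^1(\Gamma,\wZ)$.
\end{remark}

\begin{example}
Let $\sG=\GL_n$ and $\lambda=0$. Then $\alpha_i^*=\alpha_{n-i}$, so the
self-associate Levi subgroups are those whose sequence of block sizes is
symmetric. Here $H^1(\Gamma,\wZ)=\{\pm1\}$. There is a simple root fixed by $*$
only when $n$ is even, and for it $\exp(2\pi i\,\xi_\alpha)=-1$. By Remark
\ref{Q}, there is one class of extensions if the number of blocks is even, and
there are two if it is odd. This agrees with \cite[\S12]{NP}.
\end{example}

\begin{remark}
Define $\sigma_1:W_\R\to\SL_2(\C)$ by $z\mapsto\diag(z/|z|,|z|/z)$ and
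$j\mapsto s^{-1}$. The tempered companion of $\widetilde\Lambda_a$, in the sense
of \cite{NP}, is $w\mapsto\widetilde\Lambda_a(w,\sigma_1(w))$. It sends $z$ to
$(z/\bar z)^{\lambda+\rho}$ and $j$ to $a\varpi$, so it is the extension of
$\Lambda_{\lambda,\emptyset}$ attached to the same $a$. By Theorem
\ref{structure}(3), it depends only on $\lambda$ up to conjugacy and twisting,
as asserted in \cite[Theorem 3]{NP}.
\end{remark}

\section{Functoriality}\label{functoriality}

A morphism of $L$-groups means here an algebraic homomorphism over $\Gamma$ of
the Galois forms. (With Weil forms, one would have to exclude twists by
characters such as $|\cdot|^{it}$, which move the infinitesimal character.) We
use two classical results from \cite{Ko}, which were not needed for Theorem
\ref{structure}. In a connected complex reductive group, all regular unipotent
elements are conjugate; and an algebraic homomorphism from $\SL_2(\C)$ is
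determined up to conjugacy by the conjugacy class of the image of
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

\begin{proof}[Proof of Theorem \ref{funct}]
By these results we may conjugate $\phi$ so that
$\phi\circ\iota_{\Delta_1}=\iota_{\Delta_2}$. Writing $\phi$ also for its
differential, we get
\[ \phi(\rho_1)=\rho_2,\qquad
\sum_{\alpha\in\Delta_1}\phi(X_\alpha)=\sum_{\beta\in\Delta_2}X_\beta. \]
The first equality and (F3) give $\phi(\wT_1)\subset\wT_2$. Decompose the second
into weights for $\wT_1$. It shows that $r(\beta)=\beta\circ\phi$ lies in
$\Delta_1$ for each $\beta\in\Delta_2$, and that the image of $r$ consists of
the $\alpha$ with $\phi(X_\alpha)\ne0$.

Represent the infinitesimal character of $\sigma$ by $\nu_1\in\htt_1$ with
dominant real part, and put $\lambda_1=\nu_1-\rho_1$. The infinitesimal
character of $\phi\circ\sigma$ is represented by
$\phi(\nu_1)=\phi(\lambda_1)+\rho_2$, which also has dominant real part. Hence
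$\sigma$ is cohomological if and only if $\lambda_1$ is a dominant cocharacter,
and $\phi\circ\sigma$ is cohomological if and only if $\phi(\lambda_1)$ is one.
Since
\[ \langle\beta,\phi(\lambda_1)\rangle=\langle r(\beta),\lambda_1\rangle
\qquad(\beta\in\Delta_2), \]
the first condition implies the second.

Suppose now that $\phi\circ\sigma$ is cohomological. If the kernel of $\phi$ is
abelian, it contains no root subgroup, because the normal subgroup generated by
a root subgroup is not abelian. So $r$ is surjective, and
$\langle\alpha,\lambda_1\rangle\in\Z_{\ge0}$ for all $\alpha\in\Delta_1$. This
says that $\lambda_1$ is the highest weight of a finite-dimensional
representation of the Lie algebra. Finally, $\exp(2\pi i\lambda_1)$ lies in the
kernel of $\phi$. If $\phi$ is injective, it follows that
$\lambda_1\in X_\star(\wT_1)$.
\end{proof}

\begin{example}\label{D3}
Let $\sG_1=\GL_2$ and $\sG_2=\SL_2$, and let $\phi$ come from the projection
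$\GL_2(\C)\to\PGL_2(\C)$, whose kernel is abelian. Let
$\sigma=\operatorname{Ind}_{W_\C}^{W_\R}(z/\bar z)$, trivial on $\SL_2(\C)$. Its
infinitesimal character $(1,-1)$ is not in $(\tfrac12,-\tfrac12)+\Z^2$, so
$\sigma$ is not cohomological. But $\phi\circ\sigma$ has the infinitesimal
character of the standard representation of $\SL_2(\C)$. This is the parameter
of the discrete series representation $D_3$, whose behavior under restriction to
$\SL_2(\R)$ is noted in the introduction of \cite{NP}.
\end{example}

\end{document}
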